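\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Pick-an-object mechanisms: a short proof]{A Short Proof of the Characterization of Pick-an-object Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'o and Hakimov showed that an individually rational allocation rule can be sequentialized by a pick-an-object (PAO) mechanism exactly when it is monotonically discoverable, and that it can be PAO implemented in perfect ex-post equilibrium exactly when it is also strategy-proof. We give short, self-contained proofs of both theorems, and do so without assuming individual rationality. Necessity of monotonic discoverability is one induction on periods. Sufficiency comes from a mechanism that deletes nothing from a menu except a rejected pick. The equilibrium result takes a single application of the definition of strategy-proofness. The change of mechanism also closes a gap: a two-agent example shows that the canonical mechanism used in the original argument can produce the wrong allocation.
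\end{abstract}

\maketitle

\noindent\emph{Keywords}: Market Design, Sequential Mechanisms, Monotonic Discoverability, Ex-post Equilibrium.

\section{Introduction}

Most centralized matching markets ask each participant for a ranking, and then apply a rule such as deferred acceptance \citep{GS} or top trading cycles \citep{SS}. Participants often misreport even when the rule is strategy-proof \citep{HK}, and this has drawn attention to other ways of asking for the same information. In the \emph{pick-an-object} (PAO) mechanisms of \citet{BH}, agents choose from shrinking menus and leave with their most recent choice.

The designer of such a mechanism can put a further question to an agent only by taking away the object that the agent holds. Which rules can be computed under this constraint? B\'o and Hakimov answer with two theorems about individually rational rules.\footnote{Theorem numbers and comments on their proofs refer to the February 2023 arXiv version of their paper.} Their Theorem 1 says that a rule can be sequentialized if and only if it satisfies a condition called \emph{monotonic discoverability}. Their Theorem 2 says that adding strategy-proofness characterizes implementation in perfect ex-post equilibrium, and that any sequentializing mechanism will then do.

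In this paper we prove both theorems for all rules, individually rational or not. The complete proofs are in the appendix and rely on no outside result. They simplify the original argument in three places.

First, the original proof of necessity argues by contradiction. It selects an extremal violating allocation, and follows the agents until all of them hold their objects in it and the mechanism is stuck. We show directly that all the profiles mentioned in the condition generate \emph{the same play}. No allocation has to be selected, and there is no need to know who holds what at which time.

Second, the original proof of sufficiency uses a \emph{canonical} mechanism, which offers only objects that are still feasible. It requires a case analysis of how that mechanism stops, and an appeal to individual rationality. We leave infeasible objects on the menu until they are picked. A history then reveals exactly a top segment of each ranking, and monotonic discoverability, applied once at the end of play, says that the outcome is correct. Some change here is unavoidable, because the canonical mechanism does not sequentialize every rule covered by the theorem (section \ref{sec:examples}).

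Third, the original proof of equilibrium compares two untruthful reports, and for this it invokes the theorem of \citet{HH} on monotone strategy-proofness. We observe that the two assignments being compared lie in a common menu, on which one of these reports agrees with the true preference. Ordinary strategy-proofness is then enough.

\subsection*{Related Literature}

The model, the condition and both characterizations are due to \citet{BH}, and so are several ideas that we use. Our necessity argument is a direct form of what they call informational gridlock. Moving down each ranking one object at a time goes back to \citet{GS}. B\'o and Hakimov use such a descent informally to motivate their condition (their Figure 1), and use the corresponding menus for generalized deferred acceptance procedures (their Proposition 1). Our point is that these menus, with a suitable rejection rule, prove the general theorem. Representing off-path play by a preference that begins with the agent's past choices is the idea of their Lemma 1, of which we use a simpler form.

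The closest other work is \citet{MZ}, who independently obtained ex-post perfect implementation of strategy-proof rules for \emph{menu mechanisms}. In that larger class an agent need not receive her last pick, so the constraint behind Theorem \ref{thm:seq} is absent. Our equilibrium argument uses the last-pick requirement, and we do not offer it as a proof of their more general result. Comparing two plays at the point where they first diverge is standard; see, for example, \citet{Li}.

The pick-an-object condition also appears in the study of descriptions of matching mechanisms by \citet{GHT}, and \citet{Zhang} discusses dominance in the PAO serial dictatorship. We know of no proof of Theorem \ref{thm:seq} other than the original one.

\section{Examples}\label{sec:examples}

We begin by running two mechanisms on one small rule. There are two agents, $a_1$ and $a_2$, one object $o$, and the null object $\emptyset$. Agent $a_1$ always receives $\emptyset$. Agent $a_2$ receives $o$ if both agents rank $o$ first, and $\emptyset$ otherwise. This rule is individually rational. It is also strategy-proof: the assignment of $a_1$ is constant, and $a_2$ gets her favorite element of a set that she cannot influence.

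Call an object \emph{feasible} for an agent if the rule assigns it to her at some profile consistent with the picks made so far. Both mechanisms reject a pick once it is infeasible, and stop when all current picks are feasible. The \emph{descending} mechanism offers an agent every object that she has not yet picked, while the \emph{canonical} mechanism of \citet{BH} offers only her feasible objects.\footnote{The canonical mechanism also stops if all consistent profiles give the same allocation. That clause plays no role in Table \ref{tab:example}.} Table \ref{tab:example} shows truthful play when $a_1$ ranks $\emptyset$ first and $a_2$ ranks $o$ first, so that the rule gives $\emptyset$ to both.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|cc|cc}
 & \multicolumn{2}{c|}{\textbf{Descending}} & \multicolumn{2}{c}{\textbf{Canonical}}\\
 & $a_1$ & $a_2$ & $a_1$ & $a_2$\\ \hline
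$t=1$ & $\{o,\boxed{\emptyset}\}$ & $\{\boxed{o},\emptyset\}$ & $\{\boxed{\emptyset}\}$ & $\{\boxed{o},\emptyset\}$\\
$t=2$ & -- & $\{\boxed{\emptyset}\}$ & -- & --\\ \hline
Outcome & $\emptyset$ & $\emptyset$ & $\emptyset$ & $o$
\end{tabular}
\medskip
\caption{Menus and picks (boxed) in the two mechanisms.}\label{tab:example}
\end{table}

The descending mechanism learns both rankings in the first period. It therefore rejects exactly those picks of $o$ that the rule does not grant, and it reaches the right allocation at all four profiles. By Theorem \ref{thm:seq} below, the rule is monotonically discoverable.

The canonical mechanism never offers $o$ to $a_1$, and so never learns her ranking. After the first period both picks are feasible, and it stops with the wrong allocation.

\section{Model}

We use the model of \citet{BH}. There is a finite set $A$ of \textbf{agents} and a finite set $O$ of \textbf{objects}, which includes the null object $\emptyset$. A \textbf{preference} $P_a$ is a strict ranking of $O$, written as a list from best to worst, and $R_a$ is its weak version. A \textbf{profile} $P$ consists of one preference for each agent. An \textbf{allocation} is a map $\mu:A\to O$. A \textbf{rule} $\varphi$ selects an allocation $\varphi(P)$ at every profile, and $\varphi_a(P)$ denotes the assignment of $a$. The rule is \textbf{individually rational} if $\varphi_a(P)\,R_a\,\emptyset$ for all $a$ and $P$. It is \textbf{strategy-proof} if $\varphi_a(P)\,R_a\,\varphi_a(P'_a,P_{-a})$ for all $a$, $P$ and $P'_a$.

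A \textbf{history} $h$ records, for each agent, the sequence of menus from which she has picked and her pick from each. A \textbf{PAO mechanism} $\mathbb{S}$ specifies a menu $\mathbb{S}^a(h)\subseteq O$ for each agent and history. At the empty history all menus are non-empty. Afterwards, $\mathbb{S}^a(h)$ must be a subset of $\Omega\setminus\{\omega\}$, where $\omega$ is the latest pick of $a$ and $\Omega$ is the menu it came from. In each period, the agents whose menus are non-empty pick simultaneously. When all menus are empty the mechanism stops, and every agent is assigned her latest pick.

A \textbf{play} is a complete run of the mechanism. Since menus shrink, every play is finite and has two properties:
\begin{itemize}
\item[(M1)] Every menu from which an agent picks contains her final assignment.
\item[(M2)] No menu of an agent contains an object that she picked earlier.
\end{itemize}

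The \textbf{straightforward strategy} for $P_a$ picks the $P_a$-best element of every menu. We write $\pi(P)$ for the play in which all agents follow their straightforward strategies for $P$. A profile $P$ is \textbf{consistent} with $h$ if every pick of every agent $a$ in $h$ is the $P_a$-best element of its menu.

\begin{defn}
A PAO mechanism \textbf{sequentializes} $\varphi$ if the outcome of $\pi(P)$ is $\varphi(P)$ for every profile $P$.
\end{defn}

\subsection{Monotonic discoverability}

Let $\mathcal{L}(P,\mu)$ be the set of profiles $Q$ such that, for every agent $a$, the lists $Q_a$ and $P_a$ coincide from the top down to and including $\mu(a)$.\footnote{This is the definition that B\'o and Hakimov state in words and use in their arguments. Their displayed formula, read literally, does not distinguish ranking $\mu(a)$ first from ranking it second. That reading cannot be the intended one: with one agent and $|O|=2$, the rule that assigns her top choice would fail the condition, although a single menu sequentializes it.} Note that $P\in\mathcal{L}(P,\mu)$.

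\begin{defn}
A rule $\varphi$ satisfies \textbf{monotonic discoverability} if $\varphi(P)=\mu$ for every profile $P$ and allocation $\mu$ such that
\begin{equation}\label{eq:W}
\text{for each } a\in A \text{ there is } P^a\in\mathcal{L}(P,\mu) \text{ with } \varphi_a(P^a)=\mu(a). \tag{$*$}
\end{equation}
\end{defn}

B\'o and Hakimov write this implication as a disjunction: either $\varphi(P)=\mu$ or \eqref{eq:W} fails. To interpret it, suppose that each ranking has been read down to $\mu$. If no agent's object under $\mu$ can yet be ruled out, then $\mu$ must be the right allocation.

\begin{thm}\label{thm:seq}
A rule is sequentialized by some PAO mechanism if and only if it satisfies monotonic discoverability.
\end{thm}

\subsection{The descending mechanism}\label{sec:descending}

The mechanism behind the ``if'' direction is the one on the left of Table \ref{tab:example}. Say that the latest pick $\omega$ of agent $a$ is \textbf{refuted} at $h$ if $\varphi_a(Q)\neq\omega$ for every profile $Q$ consistent with $h$. The \textbf{descending mechanism} for $\varphi$ is the following PAO mechanism:
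\begin{itemize}
\item Period $t=1$: Every agent receives the menu $O$.
\item Period $t>1$: Every agent whose latest pick is refuted receives the menu it came from, with that pick deleted. All other agents receive empty menus.
\end{itemize}

\begin{rem}
In this mechanism, if $P$ is consistent with a history whose latest picks are $\mu$, then every profile consistent with that history lies in $\mathcal{L}(P,\mu)$. The original proof implicitly uses the same inclusion for the canonical mechanism, where it can fail. At the end of the canonical play in Table \ref{tab:example}, two profiles are consistent with the history, while $\mathcal{L}(P,\mu)=\{P\}$.
\end{rem}

\section{Implementation in Pick-an-Object Mechanisms}

We now let agents act strategically. A \textbf{strategy} specifies an agent's pick as a function of her current menu and of her own earlier menus and picks.\footnote{The proof below is unchanged if a deviating agent observes the entire history.}

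\begin{defn}
Straightforward strategies are a \textbf{perfect ex-post equilibrium} of $\mathbb{S}$ if the following holds for every profile $P$ and every history $h$ that can arise in $\mathbb{S}$, including the empty one. When all agents follow their straightforward strategies for $P$ from $h$ onward, no agent $a$ can obtain a $P_a$-better assignment by switching alone to another strategy from $h$ onward.
\end{defn}

The profile $P$ need not be consistent with $h$, so the definition covers play after arbitrary mistakes. A rule is \textbf{PAO implementable in perfect ex-post equilibrium} if some PAO mechanism sequentializes it and has straightforward strategies as a perfect ex-post equilibrium.

\begin{thm}\label{thm:impl}
A rule is PAO implementable in perfect ex-post equilibrium if and only if it is strategy-proof and satisfies monotonic discoverability. In that case, straightforward strategies are a perfect ex-post equilibrium of every PAO mechanism that sequentializes it.
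\end{thm}

\section{Conclusion}

The fact that an agent's assignment belongs to every menu she picks from accounts for both the limits of PAO mechanisms and their incentive properties. It forces the profiles in \eqref{eq:W} to generate a single play, and it places the outcomes of honesty and of a deviation in a single menu. Individual rationality is needed for neither conclusion. For design, the example suggests some care in shortening menus: an object that an agent cannot receive may still have to be offered to her, because her ranking of it can determine what someone else receives.

\appendix

\section{Proofs}

\subsection*{Proof of Theorem \ref{thm:seq}}

\begin{thmone}
A rule is sequentialized by some PAO mechanism if and only if it satisfies monotonic discoverability.
\end{thmone}

\begin{proof}
\emph{Only if.} Let $\mathbb{S}$ sequentialize $\varphi$, and let $P$, $\mu$ and $(P^a)_{a\in A}$ satisfy \eqref{eq:W}. We show by induction on periods that all profiles in $\mathcal{L}(P,\mu)$ generate the same play.

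Suppose that their plays agree before period $t$, so that they have the same menus in period $t$. If agent $a$ has a non-empty menu $\Omega$, then $\mu(a)\in\Omega$, by (M1) applied to $\pi(P^a)$. At every profile in $\mathcal{L}(P,\mu)$, her best element of $\Omega$ therefore appears at or above $\mu(a)$ on her list. That part of her list is the same at all these profiles, so her pick is the same, and the plays agree in period $t$.

In particular $\pi(P)=\pi(P^a)$, and hence $\varphi_a(P)=\varphi_a(P^a)=\mu(a)$ for every $a$.

\medskip
\emph{If.} Let $\varphi$ satisfy monotonic discoverability, and fix $P$. In the descending mechanism of section \ref{sec:descending}, let $h$ be the final history of $\pi(P)$ and $\mu$ its outcome.

Since $P$ is consistent with every history along this play, $\varphi_a(P)$ is never a refuted pick of $a$, and so is never deleted from her menu. An agent whose pick is refuted thus receives a non-empty menu. As the mechanism stops at $h$, no pick is refuted there. That is, for each $a$ there is a profile $P^a$ consistent with $h$ such that $\varphi_a(P^a)=\mu(a)$.

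The $k$-th pick of any agent $b$ is made from $O$ minus her first $k-1$ picks. At every profile consistent with $h$, her list therefore begins with her picks in order, the last of which is $\mu(b)$. This applies to both $P$ and $P^a$, so $P^a\in\mathcal{L}(P,\mu)$. Thus \eqref{eq:W} holds, and $\mu=\varphi(P)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:impl}}

\begin{thmtwo}
A rule is PAO implementable in perfect ex-post equilibrium if and only if it is strategy-proof and satisfies monotonic discoverability. In that case, straightforward strategies are a perfect ex-post equilibrium of every PAO mechanism that sequentializes it.
\end{thmtwo}

\begin{proof}
By Theorem \ref{thm:seq}, it is enough to fix any $\mathbb{S}$ that sequentializes $\varphi$, and to show that straightforward strategies are a perfect ex-post equilibrium of $\mathbb{S}$ if and only if $\varphi$ is strategy-proof.

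\medskip
\emph{Only if.} Starting at the empty history, agent $a$ obtains $\varphi_a(P'_a,P_{-a})$ in place of $\varphi_a(P)$ by switching to the straightforward strategy for $P'_a$. In equilibrium this is not profitable, so $\varphi$ is strategy-proof.

\medskip
\emph{If.} Fix a profile $P$, a history $h$ of $\mathbb{S}$, and an agent $a$. Let $z$ be the play that reaches $h$ and continues with the straightforward strategies for $P$. Let $z'$ be the play obtained when $a$ alone switches to some other strategy from $h$ onward. Let $x$ and $x'$ be her assignments in $z$ and $z'$. We must show that $x\,R_a\,x'$.

For each agent $b\in A$, let $Q_b$ list her picks in $h$ in the order they were made, and then the remaining objects in the order of $P_b$. Let $Q'_a$ list the picks of $a$ in $z'$ in the order they were made, and then the remaining objects in any order. By (M2), a list that begins with an agent's first $k$ picks in order ranks each of them best in the menu it came from. Also by (M2), $Q_b$ agrees with $P_b$ on every menu offered to $b$ from $h$ onward. Hence
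\[
z=\pi(Q)\qquad\text{and}\qquad z'=\pi(Q'_a,Q_{-a}).
\]
So $x=\varphi_a(Q)$ and $x'=\varphi_a(Q'_a,Q_{-a})$, and by strategy-proofness $Q_a$ ranks $x$ weakly above $x'$.

If $z=z'$, then $x=x'$. Otherwise the two plays first differ in a pick of $a$, from a menu $\Omega$ that is offered in both plays at or after $h$. By (M1), both $x$ and $x'$ belong to $\Omega$. Since $Q_a$ agrees with $P_a$ on $\Omega$, we conclude that $x\,R_a\,x'$.
\end{proof}

\end{document}
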